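\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\isoto}{\xrightarrow{\sim}}

\title{On the Derived Functors of the Free Unstable Algebra Functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Haugseng and Miller that
computes $\pi_*UV$ for a simplicial restricted vector space $V$, and
with it the $E_2$-term of a spectral sequence for the mod-2 cohomology
of an infinite loop space. When $V$ is connected, squaring is
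null-homotopic, and a change of variables shows that $UV$ is weakly
equivalent to the symmetric algebra on the mapping cone of the
restriction map. We also give a natural formula for the generators,
which determines the Steenrod operations. An example shows that the
functorial form of the theorem needs a correction in simplicial
degree~2.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the algebra behind a spectral sequence for the
$\F$-cohomology of an infinite loop space.

Let $A$ be the Steenrod algebra, $D$ the destabilization functor on
$A$-modules, and $U$ the free unstable algebra functor. For a
connected spectrum $X$ of finite type, Haugseng and Miller
\cite[Theorem 2.1]{HM} describe a spectral sequence converging to
$\HH^*(\Omega^\infty X)$. Its $E_2$-term is $\pi_*UV$, where $V$ is
obtained by applying $D$ to a free simplicial resolution of $\HH^*X$.
As an algebra, $UV$ is the quotient of the symmetric algebra $SV$ by
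the relations $v^2=\phi v$, where $\phi$ is the top Steenrod square,
or \emph{restriction}. Their main result \cite[Theorem 4.8]{HM} is an
isomorphism
\[
\pi_*UV\cong U(\pi_0V)[0]\otimes\fS(\Sigma\Omega\pi_{*>0}V)
\otimes\fS\bigl((\Sigma\Omega_1\pi_{*>0}V)[1]\bigr),
\]
valid for every simplicial restricted vector space $V$. Here $\fS$ is
the functor with $\pi_*SW=\fS(\pi_*W)$, and $\Sigma\Omega$ and
$\Sigma\Omega_1$ are the cokernel and kernel of $\phi$.

Their proof splits $V$ into elementary pieces and treats each type
separately. The hardest type is handled by a multiplicative spectral
sequence of Serre type, constructed using model structures on filtered
modules. The proof that it collapses uses the calculation of $\fS$ by
Bousfield \cite{Bousfield} and Dwyer \cite{DwyerOps}.

Our proof rests on one observation. The algebra $UV$ is obtained from
$SV$ by killing the linear map $v\mapsto v^2+\phi v$, and it makes no
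difference whether this is done strictly or up to homotopy. If
$\pi_0V=0$, then $v\mapsto v^2$ is null-homotopic, so we may as well
kill $\phi$ up to homotopy. The result is the symmetric algebra on the
mapping cone of $\phi$. We carry this out by hand, using only the
Dold--Kan correspondence, the K\"unneth theorem, and Dold's theorem
that $\fS$ exists. No decomposition of $V$, spectral sequence, model
category, or calculation of $\fS$ is needed. For connected $V$ we
obtain a weak equivalence of simplicial algebras, which is more than
an isomorphism of homotopy groups.

The ingredients are classical. The vanishing of squares in positive
degrees belongs to the theory of higher divided squares
\cite{Bousfield,DwyerOps,Goerss}; see also
\cite[Proposition 11.6]{BS}. It is used in \cite[Lemma 4.12]{HM} to
treat Boolean algebras. We also use a commutative case of the
Poincar\'e--Birkhoff--Witt theorem (compare \cite{MM}) and the
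word-length filtration, which appears in \cite[Proposition 4.9]{HM}.
Apart from \cite{HM}, the closest work we know is that of Goerss and
Turner \cite{GT}, who show that the homotopy of a connected simplicial
bicommutative Hopf algebra over $\F$ is a functor of its
Andr\'e--Quillen homology. For connected $V$ the algebra $UV$ is such
a Hopf algebra, and our cone computes that homology. Konovalov
\cite{Konovalov} studies related questions for simplicial restricted
Lie algebras. None of these results is used below. Our contribution is
the direct argument, in particular the change of variables in
Proposition~\ref{propn:connected}.

We also treat the functorial refinement \cite[Theorem 4.20]{HM}, which
includes the Steenrod operations. As stated it is not quite correct,
because the natural generators in simplicial degree~2 are not
additive. We prove a corrected version for all simplicial unstable
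modules and give a counterexample to the uncorrected one. The
Dold--Puppe--Thom isomorphism shows a similar failure of naturality in
low degrees; see Zakharov \cite{Zakharov}. We do not revisit the
convergence of the spectral sequence or the counting argument for
suspension spectra in \cite{HM}.

\subsection{Overview}
In \S\ref{sec:sca} we recall the functor $\fS$ and prove two lemmas.
The main theorem is proved in \S\ref{subsec:main}, and its functorial
form in \S\ref{subsec:funct}. We finish with two examples in
\S\ref{sec:ex}. Statements from \cite{HM} are numbered as in the arXiv
version.

\section{Simplicial Commutative $\F$-Algebras}\label{sec:sca}

In this section we fix notation and prove the two elementary facts
about squares that we need. Vector spaces are over $\F$ and have a
non-negative internal grading, and algebras are commutative. We write
$[0]$ for an object placed in simplicial degree $0$, and $[1]$ for a
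shift of the simplicial degree by one.

\subsection{Homotopy Groups of Symmetric Algebras}
The normalized complex of a simplicial vector space $W$ is
$N_nW=\bigcap_{i>0}\ker d_i$, with differential $\partial=d_0$. Its
homology is $\pi_*W$. By the Dold--Kan correspondence, $N$ is an
equivalence from simplicial vector spaces to non-negatively graded
chain complexes. The K\"unneth theorem says that
$\pi_*(W\otimes W')\cong\pi_*W\otimes\pi_*W'$.

\begin{thm}[Dold {\cite[5.17]{Dold}}]\label{thm:Dold}
There is a functor $\fS$ on bigraded vector spaces with a natural
isomorphism $\pi_*SW\cong\fS(\pi_*W)$ for simplicial vector spaces
$W$.
\end{thm}

In particular $\pi_*SW=\F$ if $\pi_*W=0$, and
$\fS(L\oplus L')\cong\fS(L)\otimes\fS(L')$. As usual, $\fS$ is a
triple, the homotopy of a simplicial algebra is an $\fS$-algebra, and
the tensor product is the coproduct of $\fS$-algebras. Bousfield and
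Dwyer showed that this structure consists of the product and the
higher divided squares $\delta_i$. Thus a map of $\fS$-algebras is a
map compatible with these operations.

\subsection{Two Lemmas on Squares}
Let $\Phi W$ denote $W$ with its internal degrees doubled, and write
$\Phi w$ for the copy of $w\in W$. In characteristic~2, squaring is a
linear, degree-preserving map
\[ F\colon\Phi W\to SW,\qquad F(\Phi w)=w^2. \]

\begin{lemma}\label{lem:null}
Suppose $W$ is a simplicial vector space with $\pi_0W=0$. Then there
are linear maps $h\colon N_n\Phi W\to N_{n+1}SW$ with
$\partial h+h\partial=F$.
\end{lemma}

\begin{proof}
For a cycle $w\in N_nW$ with $n\geq1$, put
\begin{equation}\label{eq:beta}
\beta(w)=s_0w\cdot(s_0w+s_1w).
\end{equation}
All faces of $w$ vanish. Hence $d_0\beta(w)=w(w+0)=w^2$ and
$d_1\beta(w)=w(w+w)=0$. For $i\geq2$ we have $d_is_0w=s_0d_{i-1}w=0$,
so $d_i\beta(w)=0$. Thus $\beta(w)\in N_{n+1}SW$ and
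$\partial\beta(w)=w^2$. This shows that $F$ is zero on homology, and
over a field such a chain map is null-homotopic.
\end{proof}

Write $\Lambda W=SW/(w^2)$ for the exterior algebra and $\Lambda^kW$
for the $k$th exterior power.

\begin{lemma}\label{lem:PBW}
Let $B$ be an algebra, $W$ a vector space, and
$g\colon\Phi W\to B\oplus W$ a linear map. Put
\[ R=(B\otimes SW)/(w^2+g(\Phi w) : w\in W). \]
\begin{enumerate}
\item[(i)] The square-free monomials in any homogeneous basis of $W$
form a $B$-basis of $R$.
\item[(ii)] Let $R_{\leq k}$ be the $B$-span of the products of at
most $k$ elements of $W$. Then multiplication induces an isomorphism
$B\otimes\Lambda^kW\isoto R_{\leq k}/R_{\leq k-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\{x_i\}$ be the basis. By linearity, the ideal of relations is
generated by the elements $r_i=x_i^2+g(\Phi x_i)$. For
$\epsilon_i\in\{0,1\}$ and $a_i\geq0$, almost all zero, we have
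\[
\textstyle\prod_i x_i^{\epsilon_i}r_i^{a_i}
=\prod_i x_i^{\epsilon_i+2a_i}
+(\text{a $B$-combination of shorter monomials}).
\]
Each monomial occurs exactly once as the leading term, so these
products form a $B$-basis of $B\otimes SW$. Those with some $a_i>0$
span the ideal, which proves (i).

In $R$, a product with a repeated factor is a $B$-combination of
shorter products. Hence the map in (ii) is well defined, and
$R_{\leq k}$ has as basis the square-free monomials of length at most
$k$. The map therefore takes a basis to a basis.
\end{proof}

\section{Derived Functors of $U$}\label{sec:derU}

In this section we compute $\pi_*UV$. We introduce the cone of the
restriction map in \S\ref{subsec:restr}, prove the main theorem in
\S\ref{subsec:main}, and identify natural generators in
\S\ref{subsec:funct}.

\subsection{Restricted Vector Spaces and Their Cones}\label{subsec:restr}

\begin{defn}
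A \emph{restricted vector space} is a graded vector space $V$ with a
degree-preserving linear map $\phi\colon\Phi V\to V$ that is the
identity in degree $0$. We abbreviate $\phi(\Phi v)$ to $\phi v$, and
put
\[
UV=SV/(v^2+\phi v),\qquad
\Sigma\Omega V=\operatorname{coker}\phi,\qquad
\Sigma\Omega_1V=\ker\phi.
\]
\end{defn}

\begin{defn}
For a simplicial restricted vector space $V$, let $C=C(V)$ be the
simplicial vector space whose normalized complex is the mapping cone
of $\phi$:
\[
N_nC=N_nV\oplus N_{n-1}\Phi V,\qquad
\partial(v,\Phi w)=(\partial v+\phi w,\ \Phi\partial w).
\]
Define $P$ in the same way from the identity map of $\Phi V$.
\end{defn}

Then $P$ contains $\Phi V$, we have $\pi_*P=0$, and $C$ is the pushout
of $V\leftarrow\Phi V\to P$:
\begin{equation}\label{eq:pushout}
C=(V\oplus P)/\{\phi v+\Phi v : v\in V\}.
\end{equation}

Let $V_{>0}$ be the kernel of the projection from $V$ to the constant
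simplicial object $\pi_0V$. Its homotopy is $\pi_{*>0}V$. We put
\[ G(V)=\pi_*C(V_{>0}). \]
The long exact sequence of the cone gives a natural short exact
sequence
\begin{equation}\label{eq:ses}
0\to\Sigma\Omega\pi_{*>0}V\to G(V)\to
(\Sigma\Omega_1\pi_{*>0}V)[1]\to0.
\end{equation}

\subsection{Computation of $\pi_*UV$}\label{subsec:main}
We can now state the main theorem.

\begin{thm}[Haugseng--Miller]\label{thm:main}
For every simplicial restricted vector space $V$ there are
non-canonical isomorphisms of bigraded $\fS$-algebras
\begin{align*}
\pi_*UV&\cong U(\pi_0V)[0]\otimes\fS(G(V))\\
&\cong U(\pi_0V)[0]\otimes\fS(\Sigma\Omega\pi_{*>0}V)
\otimes\fS\bigl((\Sigma\Omega_1\pi_{*>0}V)[1]\bigr).
\end{align*}
\end{thm}

We begin with the connected case.

\begin{propn}\label{propn:connected}
Suppose $\pi_0V=0$, and choose $h$ as in Lemma~\ref{lem:null}. Then
there is a weak equivalence of simplicial algebras $SC\to UV$, given
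on $NC$ by $(v,\Phi w)\mapsto v+h\Phi w$.
\end{propn}

\begin{proof}
Since $\partial h+h\partial=F$, the formula
$(\Phi u,\Phi w)\mapsto u^2+h\Phi w$ defines a chain map $NP\to NSV$.
It corresponds to a simplicial linear map $\tilde F\colon P\to SV$
with $\tilde F(\Phi v)=v^2$. Define an endomorphism $\alpha$ of the
simplicial algebra $T=SP\otimes SV$ by
\[
\alpha(v)=v\quad(v\in V),\qquad
\alpha(p)=p+\tilde F(p)\quad(p\in P).
\]
As $\alpha$ fixes $\tilde F(p)\in SV$, we have $\alpha^2=\mathrm{id}$.
Moreover $\alpha(\phi v+\Phi v)=v^2+\phi v+\Phi v$. By
\eqref{eq:pushout}, $\alpha$ therefore induces an isomorphism
\[
SC=T/(\phi v+\Phi v)\isoto T/(v^2+\phi v+\Phi v)=:R.
\]
Sending $P$ to zero gives a map $\rho\colon R\to UV$, and the
composite $SC\to R\to UV$ is given by the stated formula.

It remains to show that $\rho$ is a weak equivalence. In each
simplicial degree, Lemma~\ref{lem:PBW} applies to $R$ with $B=SP$, and
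to $UV$ with $B=\F$. The resulting filtrations are by simplicial
subspaces, and $\rho$ preserves them. On the $k$th quotients, $\rho$
is the map
\[ SP\otimes\Lambda^kV\to\Lambda^kV \]
induced by the augmentation of $SP$. Since $\pi_*SP=\F$, this is a
weak equivalence by the K\"unneth theorem. By induction and the five
lemma, $\rho$ is a weak equivalence on each stage of the filtration,
and hence on the union.
\end{proof}

Next we split off $\pi_0$.

\begin{propn}\label{propn:pi0}
For every $V$ we have $\pi_0UV\cong U(\pi_0V)$, and multiplication is
a natural isomorphism
\[ U(\pi_0V)[0]\otimes\pi_*UV_{>0}\isoto\pi_*UV. \]
\end{propn}

\begin{proof}
Lift a homogeneous basis of $\pi_0V$ to elements $y_j\in V_0$. Let
$Y\subseteq UV_0$ be the span of the square-free monomials in the
$y_j$, regarded through the degeneracies as a constant simplicial
subspace of $UV$. The elements $s_0^ny_j$, together with a basis of
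$(V_{>0})_n$, form a basis of $V_n$. By Lemma~\ref{lem:PBW}(i),
multiplication $Y\otimes UV_{>0}\to UV$ is therefore an isomorphism of
simplicial vector spaces. Hence $Y\otimes\pi_*UV_{>0}\cong\pi_*UV$.

Since $\pi_0UV_{>0}=\F$, this gives $Y\cong\pi_0UV$. The composite
$Y\to\pi_0UV\to U(\pi_0V)$ is bijective, again by
Lemma~\ref{lem:PBW}(i), and both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{propn:connected} and Theorem~\ref{thm:Dold},
\[ \pi_*UV_{>0}\cong\pi_*SC(V_{>0})\cong\fS(G(V)). \]
Proposition~\ref{propn:pi0} now gives the first isomorphism. The
second comes from a splitting of \eqref{eq:ses} as a sequence of
bigraded vector spaces.
\end{proof}

An unstable $A$-module is a restricted vector space with
$\phi v=\Sq^{|v|}v$, and $U$ is then the free unstable algebra
functor. Taking $V=DQ_\bullet$, where $Q_\bullet$ is a free simplicial
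resolution of an $A$-module $Q$, we obtain the following. For
$Q=\HH^*X$ it describes the $E_2$-term.

\begin{cor}\label{cor:E2}
For every $A$-module $Q$,
\[
\LL_*(UD)Q\cong UDQ[0]\otimes\fS(\Sigma\Omega\,\LL_{*>0}DQ)
\otimes\fS\bigl((\Sigma\Omega_1\LL_{*>0}DQ)[1]\bigr).
\]
\end{cor}

\subsection{Natural Generators and Steenrod Operations}\label{subsec:funct}
Now let $M$ be a simplicial unstable $A$-module, and write
$\Sq=\sum_i\Sq^i$. Recall from \cite[\S1.7]{Schwartz} that $\Phi M$ is
an unstable module with $\Sq\,\Phi w=\Phi\,\Sq\,w$, that $\phi$ is
$A$-linear, and that $\phi$ is injective on projective unstable
modules. Thus \eqref{eq:ses} is a sequence of unstable modules. If
$M'\to M_{>0}$ is a weak equivalence with $M'$ levelwise projective,
then so are the maps $C(M_{>0})\leftarrow C(M')\to\Sigma\Omega M'$
weak equivalences, and hence $G(M)\cong\pi_*\Sigma\Omega M'$.

The isomorphism of Proposition~\ref{propn:pi0} is natural, and it is
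$A$-linear by the Cartan formula. So it suffices to describe
$\pi_*UM_{>0}$. As Dwyer observed \cite{DwyerSS}, $\Sq$ is an
endomorphism of the underlying ungraded simplicial algebra, and so
acts on homotopy by a map of $\fS$-algebras. It is therefore
determined by its values on generators.

Write $G=G(M)$, and let $K=\Sigma\Omega\pi_{*>0}M\subseteq G$. For a
class $a=[v,\Phi w]\in G_{n+1}$ with $n\geq1$, not necessarily
homogeneous for the internal grading, put
\[
\bar a=[w]\in\pi_nM,\qquad
\theta(a)=[v+\beta(w)]\in\pi_{n+1}UM_{>0},
\]
with $\beta$ as in \eqref{eq:beta}. In lower degrees we have $G_0=0$
and $G_1=K_1$, and there we put $\bar a=0$ and $\theta[v,0]=[v]$.

\begin{thm}\label{thm:funct}
The functions $\theta\colon G_n\to\pi_nUM_{>0}$ are well defined and
natural in $M$, and have the following properties:
\begin{enumerate}
\item[(i)] $\Sq\,\theta(a)=\theta(\Sq\,a)$.
\item[(ii)] $\theta$ is additive for $n\neq2$, while
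$\theta(a+b)=\theta(a)+\theta(b)+\bar a\bar b$ for $n=2$.
\item[(iii)] $\pi_*UM_{>0}$ is the free $\fS$-algebra on the classes
$\theta(a)$, where $a$ runs through any homogeneous basis of $G$ that
contains a basis of $K$.
\end{enumerate}
In particular, suppose the products $\bar a\bar b$ in \textup{(ii)}
vanish, as they do when $\phi$ is injective on $\pi_1M$. Then $\theta$
induces a natural isomorphism
\[ U(\pi_0M)[0]\otimes\fS(G)\isoto\pi_*UM \]
compatible with products, higher divided squares, and Steenrod
operations.
\end{thm}

\begin{proof}
We may assume $M=M_{>0}$. Choose $h$, and use
Proposition~\ref{propn:connected} to identify $\pi_*UM$ with $\fS(G)$
as an $\fS$-algebra. Under this identification $\theta(a)=a$ on $G_1$.
For a cycle $w\in N_nM$ with $n\geq1$, the element $h\Phi w+\beta(w)$
is a cycle of $NSM$. Let $e(w)$ be its class in $\pi_{n+1}UM$. Then
\begin{equation}\label{eq:theta}
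[v+\beta(w)]=[v,\Phi w]+e(w).
\end{equation}
Since $SM\to UM$ factors through $SC$, and $\pi_*M\to G$ has image
$K$, we have $e(w)\in\fS(K)$. We make two observations about $e$.

First, $e(w+w')+e(w)+e(w')$ is represented by the image under
multiplication of the cycle
\[ s_0w\otimes s_1w'+s_1w\otimes s_0w'. \]
For $n=1$ this is the shuffle product, so the class is $[w][w']$. For
$n>1$ the class is zero. Indeed, the cycle lies in $W\otimes W'$,
where $NW$ and $NW'$ are spanned by $w$ and $w'$, and the homotopy of
$W\otimes W'$ is concentrated in degree $2n\neq n+1$.

Second, $e(\partial u)=0$ for $u\in N_{n+1}M$. We may assume
$\partial u\neq0$. Since $h\Phi\partial u=u^2+\partial h\Phi u$, the
class is represented by $u^2+\beta(\partial u)$. This cycle lies in
$SW$, where $NW$ is spanned by $u$ and $\partial u$. As $\pi_*W=0$, it
is a boundary.

Together these show that $e(w)$ depends only on $[w]$. By
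\eqref{eq:theta}, $\theta(a)=a+e(\bar a)$ is well defined and
satisfies (ii). The definition of $\theta$ does not involve $h$, so
$\theta$ is natural. Part (i) holds because
$\Sq(v+\beta(w))=\Sq\,v+\beta(\Sq\,w)$.

For (iii), consider the endomorphism of the $\fS$-algebra $\fS(G)$
given on the chosen basis by $a\mapsto a+e(\bar a)$. It fixes
$\fS(K)$, since $\bar a=0$ for $a\in K$. It therefore fixes each
$e(\bar a)$, so it is an involution and in particular an automorphism.

Finally, if $\theta$ is additive, then it is $A$-linear by (i), and
the last claim follows from (iii) and Proposition~\ref{propn:pi0}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:funct} differs from \cite[Theorem 4.20]{HM} in three
ways.
\begin{enumerate}
\item[(1)] It includes the term $\bar a\bar b$. We show in
\S\ref{subsec:counter} that this cannot be removed.
\item[(2)] The projective replacement $M'$ is taken for $M_{>0}$
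rather than for $M$. This is necessary: if $M$ is constant at
$\Sigma\F$, then $\pi_1UM=0$, whereas a replacement of $M$ itself has
$\pi_1\Sigma\Omega M'=\Sigma\Omega_1M\neq0$.
\item[(3)] The end terms of \eqref{eq:ses} appear in the opposite
order there.
\end{enumerate}
None of this affects Theorem~\ref{thm:main} or
Corollary~\ref{cor:E2}.
\end{remark}

\section{Examples}\label{sec:ex}

In this section we look at two cases in which the restriction map
vanishes.

\subsection{Exterior Algebras}
Let $\fE$ be the functor with $\pi_*\Lambda W=\fE(\pi_*W)$. If
$\phi=0$ then $UV=\Lambda V$. So for $L$ concentrated in positive
simplicial and internal degrees, Theorem~\ref{thm:main} gives
\[ \fE(L)\cong\fS(L)\otimes\fS(\Phi L[1]), \]
in agreement with Bousfield's calculation \cite{Bousfield}. If the top
squares vanish on $\LL_{*>0}DQ$, then Corollary~\ref{cor:E2} becomes
\[ \LL_*(UD)Q\cong UDQ[0]\otimes\fE(\LL_{*>0}DQ). \]
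This is the form of the $E_2$-term used in \cite[\S5.2]{HM} to prove
collapse for suspension spectra.

\subsection{A Failure of Naturality}\label{subsec:counter}
Let $L=\tilde\HH^*(\Sigma\mathbb{RP}^2)$, with basis $x$ in degree $2$
and $y=\Sq^1x$ in degree $3$. Let $M$ be the simplicial unstable
module whose normalized complex is $L$, placed in degree $1$. Then
$\phi=0$, so $G_1=L$ and $G_2=\Phi L$. The space $\fS(G)_2$ has basis
$\Phi x$, $xy$, $\Phi y$, in internal degrees $4$, $5$, $6$, and
$\Sq^1\Phi x=0$. In $\pi_2UM$, on the other hand,
Theorem~\ref{thm:funct} gives
\[
\Sq\,\theta(\Phi x)=\theta(\Phi x+\Phi y)
=\theta(\Phi x)+xy+\theta(\Phi y),
\]
so $\Sq^1\theta(\Phi x)=xy\neq0$. Thus $\pi_*UM$ and $\fS(G)$ are
isomorphic as $\fS$-algebras, but not as $A$-modules.

\begin{thebibliography}{99}

\bibitem{BS}
B.~Bhatt and P.~Scholze, \emph{Projectivity of the Witt vector affine
Grassmannian}, Invent. Math. 209 (2017), 329--423.

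\bibitem{Bousfield}
A.~K. Bousfield, \emph{Operations on derived functors of non-additive
functors}, unpublished (1967).

\bibitem{Dold}
A.~Dold, \emph{Homology of symmetric products and other functors of
complexes}, Ann. of Math. (2) 68 (1958), 54--80.

\bibitem{DwyerSS}
W.~G. Dwyer, \emph{Higher divided squares in second-quadrant spectral
sequences}, Trans. Amer. Math. Soc. 260 (1980), 437--447.

\bibitem{DwyerOps}
W.~G. Dwyer, \emph{Homotopy operations for simplicial commutative
algebras}, Trans. Amer. Math. Soc. 260 (1980), 421--435.

\bibitem{Goerss}
P.~G. Goerss, \emph{On the Andr\'e--Quillen cohomology of commutative
$\F$-algebras}, Ast\'erisque 186 (1990).

\bibitem{GT}
P.~G. Goerss and J.~M. Turner, \emph{Homotopy and homology of
simplicial abelian Hopf algebras}, Math. Z. 230 (1999).

\bibitem{HM}
R.~Haugseng and H.~Miller, \emph{On a spectral sequence for the
cohomology of infinite loop spaces}, Algebr. Geom. Topol. 16 (2016),
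2911--2947; arXiv:1302.1816.

\bibitem{Konovalov}
N.~Konovalov, \emph{Koszul duality for simplicial restricted Lie
algebras}, arXiv:2209.03312.

\bibitem{MM}
J.~W. Milnor and J.~C. Moore, \emph{On the structure of Hopf
algebras}, Ann. of Math. (2) 81 (1965), 211--264.

\bibitem{Schwartz}
L.~Schwartz, \emph{Unstable modules over the Steenrod algebra and
Sullivan's fixed point set conjecture}, University of Chicago Press
(1994).

\bibitem{Zakharov}
A.~Zakharov, \emph{On equivalences of derived exponential functors},
arXiv:2607.07536.

\end{thebibliography}

\end{document}
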